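\documentclass[a4paper,leqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zq}{\tfrac1q\Z}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\bi}[1]{\overleftrightarrow{#1}}

\title{Routing Three Commodities in Planar Eulerian Digraphs is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the edge-disjoint paths problem is NP-complete for Eulerian
instances on planar digraphs with three commodities. Naves gave a
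polynomial-time algorithm for any fixed number of commodities when the digraph
is also acyclic, and asked whether acyclicity can be dropped. Our result shows
that it cannot, unless $\mathrm{P}=\mathrm{NP}$. Hardness holds with only three
terminals, all on one face, so that supply and demand edges together form a
planar digraph. Hence neither the Okamura--Seymour theorem nor Seymour's theorem
on plane multiflows has a counterpart for Eulerian digraphs, unless
$\mathrm{NP}=\mathrm{coNP}$.

We derive this from a stronger result, which encodes systems of linear equations
in such instances and preserves the denominators of their solutions. It has two
applications: a complexity dichotomy for all fixed demand patterns, and the
NP-completeness of $1/q$-integral routing for every fixed $q$.
\end{abstract}

\section{Introduction}

The edge-disjoint paths problem is among the oldest subjects of combinatorial
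optimisation. An \emph{instance} is a pair $(G,H)$ of graphs, or of digraphs, on
the same vertex set. Every \emph{demand edge} $(t,s)\in E(H)$ asks for a path
from $s$ to $t$ in $G$, and a \emph{solution} consists of pairwise edge-disjoint
such paths, one for each demand edge. The ends of demand edges are the
\emph{terminals}, and a class of parallel demand edges is a \emph{commodity}.
The instance is \emph{Eulerian} if $G+H$ is Eulerian.

Even, Itai, and Shamir \cite{EIS76} proved that the problem is NP-complete
already for two commodities. For undirected graphs, two classical theorems show
that planarity and the Euler condition together are a remedy. An Eulerian
instance that satisfies the cut condition has a solution if $G$ is planar with
all terminals on one face (Okamura and Seymour \cite{OS81}), and also if $G+H$
is planar (Seymour \cite{Sey81}). We refer to Naves and Seb\H{o} \cite{NS09} for
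a systematic account of the variants of the problem.

\smallskip
\noindent\textit{Directed graphs.}
In digraphs the problem is NP-complete even for two paths \cite{FHW80}. The
Euler condition again helps. Eulerian instances are solvable in polynomial time
if there are two commodities, or more generally if $H$ is the union of two stars
\cite{Fra89}. They are fixed-parameter tractable in the total number of paths
\cite{CKK24}. On the other hand, Vygen \cite{Vyg95} proved NP-completeness for
three commodities, using non-planar digraphs. Marx \cite{Mar04} proved it for
planar digraphs, using an unbounded number of commodities whose terminals are
spread over a grid.

For \emph{acyclic} planar digraphs there are positive results in between.
Eulerian instances can then be solved in polynomial time if the terminals lie on
the outer face, by Nagamochi and Ibaraki \cite{NI90}. They can also be solved in
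polynomial time if the number of commodities is fixed, by Naves \cite{Nav10}.
The following is posed as an open problem in \cite[Section 5]{Nav10}, and to the
best of our knowledge it has remained open.

\begin{question}\label{q:naves}
Can Eulerian instances with a fixed number of commodities be solved in
polynomial time on all planar digraphs?
\end{question}

\subsection{Our contributions}

Our approach to Question~\ref{q:naves} shares an ingredient with the
well-quasi-ordering theorem of Cavallaro, Kawarabayashi, and Kreutzer
\cite{CKK25}. They draw an Eulerian digraph so that in- and out-edges alternate
around each vertex, and cut the drawing along curves that meet only edges. A
closed curve of this kind is crossed equally often in both directions. In
\cite{CKK25} this balance provides a Menger theorem in both directions. We use
it to obtain a linear equation between the three commodities at every face, and
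show that these equations can be wired together freely in the plane.

\subsubsection{Main results}

For an undirected graph $U$, let $\bi U$ be the digraph obtained by replacing
each edge by two oppositely directed edges.

\begin{definition}[Triangle instance]\label{def:triangle}
Let $U$ be a plane graph with three distinct vertices $a_1,a_2,a_3$ on its outer
face, all of the same degree $r$. Let $H$ ask for $r$ paths from $a_i$ to
$a_{i+1}$ for each $i$, with indices modulo $3$. We call $(\bi U,H)$ a
\emph{triangle instance}. It is \emph{subcubic} if all other vertices of $U$
have degree at most three.
\end{definition}

A triangle instance is Eulerian, since both $\bi U$ and $H$ are. The digraph
$\bi U+H$ is planar, since $H$ can be drawn in the outer face. Our first main
result answers Question~\ref{q:naves} in the negative, unless
$\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:main1}
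It is NP-complete to decide whether a subcubic triangle instance has a solution.
In particular, the directed edge-disjoint paths problem is NP-complete even if
$G+H$ is Eulerian and planar, there are three commodities, and all terminals lie
on one face of $G$.
\end{theorem}

The number three is best possible by \cite{Fra89}, and by \cite{CKK24} the
demand $r$ cannot be bounded. The instances satisfy the hypotheses of
\cite{OS81} and of \cite{Sey81} at the same time. So, unless
$\mathrm{NP}=\mathrm{coNP}$, no good characterisation extends either theorem to
digraphs.

Our second main result is the encoding behind Theorem~\ref{thm:main1}. A
\emph{ternary system} consists of variables $x_1,\dots,x_n$ and $m\geq1$
equations, the $j$-th of which has the form
\[
  x_u+x_v+x_w=c_j \qquad\text{with } u<v<w \text{ and } c_j\in\{0,1\}.
\]
Every variable must occur in some equation. \emph{Solutions} of the system are
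required to be non-negative, and therefore lie in $[0,1]^n$.

For an integer $q\geq1$, let $qG$ arise from $G$ by replacing each edge by $q$
parallel copies. A \emph{$1/q$-integral solution} of $(G,H)$ is a solution of
$(qG,qH)$. An instance is \emph{fractionally solvable} if it has a
$1/q$-integral solution for some $q$.

\begin{theorem}\label{thm:main2}
Given a ternary system $\SSS$, one can construct in polynomial time a subcubic
triangle instance $(G,H)$ such that the following holds for every $q\geq1$. The
instance $(G,H)$ has a $1/q$-integral solution if and only if $\SSS$ has a
solution with values in $\Zq$.
\end{theorem}

\subsubsection{Applications}

\subsubsection*{A dichotomy for demand patterns}

A \emph{star} is a set of edges with a common head or with a common tail. Let
$F$ be a fixed loopless digraph. An instance $(G,H)$ has \emph{pattern} $F$ if,
up to isolated vertices, $H$ arises from $F$ by replacing each edge by some
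number of parallel copies, possibly zero. It turns out that planarity adds no
tractable pattern to those found by Frank \cite{Fra89}.

\begin{theorem}\label{thm:dichotomy}
If $E(F)$ is the union of two stars, then Eulerian instances with pattern $F$
can be solved in polynomial time. Otherwise the problem is NP-complete for
Eulerian instances with pattern $F$, even if $G+H$ is planar.
\end{theorem}

\begin{proof}
The first part is due to Frank, and we recall the argument. A maximum flow
computation routes the first star, if this is possible. Deleting these paths and
their demand edges from $G+H$ leaves an Eulerian digraph, which decomposes into
directed cycles without repeated vertices. Each of them contains at most one
edge of the second star, so the second star is routed as well.

Now suppose that $E(F)$ is not the union of two stars. By K\H{o}nig's theorem,
$F$ has three edges $(t_i,s_i)$ with pairwise distinct tails and pairwise
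distinct heads. We give all other edges multiplicity zero. The three edges form
disjoint directed paths and cycles. So we may number them such that either every
coincidence between their ends has the form $t_i=s_{i+1}$, or the coincidences
are exactly $t_1=s_2$ and $t_2=s_1$.

Take a triangle instance and add six new vertices $s_1,t_1,s_2,t_2,s_3,t_3$, in
this order, on a circle around its drawing. Add $r$ edges from $s_i$ to $a_i$
and $r$ edges from $a_{i+1}$ to $t_i$. Replace the demands by $r$ copies of each
$(t_i,s_i)$, and then identify the new vertices as in $F$. The result is an
Eulerian instance with pattern $F$. The demand edges and the identifications
$t_i=s_{i+1}$ can be drawn along the circle, and $t_2=s_1$ outside it, so
$G+H$ is planar.

Each $s_i$ has exactly $r$ out-edges in $G$, and the paths starting at $s_i$
need all of them. Thus no path passes through a new vertex, and the new instance
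is equivalent to the triangle instance. Theorem~\ref{thm:main1} completes the
proof.
\end{proof}

\subsubsection*{Fractional solutions}

In the undirected settings of \cite{OS81,Sey81}, every fractionally solvable
Eulerian instance has a solution. In digraphs no denominator suffices, and every
fixed denominator is hard.

\begin{theorem}\label{thm:fractional}
\begin{enumerate}
\item For every fixed $q\geq1$, it is NP-complete to decide whether a subcubic
triangle instance has a $1/q$-integral solution, even if it is known to be
fractionally solvable.
\item For every $k\geq 1$ there is a subcubic triangle instance of size
$k^{O(1)}$ that has a $1/q$-integral solution if and only if $2^k$ divides $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Ternary systems can express longer sums. The equation $\zeta+\zeta'+\zeta''=0$
provides three variables equal to zero. Let $y_1,\dots,y_l$ be further
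variables, not necessarily distinct. Put $s_0=\zeta$, and for $1\leq i\leq l$
add new variables $s_i,\bar s_i$ with
\[
  s_{i-1}+y_i+\bar s_i=1,\qquad s_i+\bar s_i+\zeta=1 .
\]
These equations say exactly that $s_i=y_1+\dots+y_i\leq1$ and $\bar s_i=1-s_i$.
We can then impose $s_l=1$ by $s_l+\zeta+\zeta'=1$, or $s_l=y$ by
$y+\bar s_l+\zeta=1$.

For the first part, take an instance of positive one-in-three satisfiability
(Theorem~\ref{thm:schaefer}). Express $q\varepsilon=1$ for a new variable
$\varepsilon$, and $x_u+x_v+x_w=\varepsilon$ for every triple. The solutions in
$\Zq$ correspond to the one-in-three assignments, while $x_i=1/(3q)$ always
gives a solution in $\frac1{3q}\Z$. For the second part, express $x_0=1$ and
$x_i+x_i=x_{i-1}$ for $1\leq i\leq k$. This system has a unique solution, whose
least common denominator is $2^k$. In both cases we apply
Theorem~\ref{thm:main2}.
\end{proof}

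\subsection{Related Work}

The closest hardness results for terminals on one face are due to Schw\"arzler
\cite{Schw09} and Naves \cite{Nav12}. Naves needs only two commodities, in
graphs as well as in digraphs. These instances are not Eulerian, and by
\cite{OS81,Fra89} their Eulerian analogues are tractable. Vygen \cite{Vyg95}
makes a two-commodity instance Eulerian by joining the terminals of a third
commodity to all unbalanced vertices, which destroys planarity. We do use the
observation behind his reduction and Frank's theorem, that the last commodity of
an Eulerian instance can absorb all unused edges. Eulerian instances with three
single paths were solved by Ibaraki and Poljak \cite{IP91}. Recently, Bai, Sun,
Wang, and Yu \cite{BSWY26} studied the related problem of packing Steiner cycles
in Eulerian, in planar, and in symmetric digraphs, treating the three classes
separately.

From \cite{CKK25} we take the remark
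that paths can cross at degree six but not at degree four. Balanced cuts and
routers appear there too (see also \cite{CKK24}). We do not need their well-quasi-ordering
theorem. Describing a planar flow by a potential on the faces is classical, see
for example Hassin \cite{Has81} and, for several commodities, Schrijver
\cite{Schr94}. Linear systems were encoded in non-planar two-commodity flows by
Itai \cite{Ita78}, and in three-way transportation problems by De Loera and Onn
\cite{DLO06}. Our layout, with upper bounds on one side of the variables and
lower bounds on the other, resembles the monotone rectilinear formulas of de
Berg and Khosravi \cite{dBK12}, although our gadgets may cross each other.

\section{High level overview of the proof}

\paragraph{From paths to placements.}
Consider a solution of a triangle instance, and give all unused edges to the
third commodity. For a curve between two faces of $U$, count the signed
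crossings with each commodity. This assigns a point of $\Z^3$ to every face,
where the outer face is divided into three parts by the terminals. The curve is
crossed equally often in both directions, so the three coordinates have constant
sum. Solutions thus correspond to maps from the dual graph to a triangular
lattice in which three vertices are pinned and no edge is stretched beyond its
capacity. This is Section~\ref{sec:frames}.

\paragraph{Strings.}
We draw the dual graph inside a large triangle, using line segments
perpendicular to the three sides. We call them strings, and give each edge
roughly the length with which it is drawn. If its vertices are moved slightly, a
string in the $i$-th direction constrains only the $i$-th coordinate, and it
passes one inequality along. Where two strings cross, the third coordinate is
free and restores the constant sum, so the two strings do not interact. Where
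three strings meet, the constant sum becomes an equation between them. This is
Section~\ref{sec:webs}.

\paragraph{Equations and routers.}
In Section~\ref{sec:encoding} each variable becomes a string, and each equation
becomes two gadgets, one for either inequality. Crossings are harmless, so the
system need not be planar. The only geometric task is to avoid unwanted triple
points. In Section~\ref{sec:router} we replace vertices of large degree by plane
routers, and Section~\ref{sec:final} combines these steps.

\section{Preliminaries}

\subsection{Graph Theory}

Graphs and digraphs are finite and may have parallel edges. Paths do not repeat
vertices. This is no restriction, as every walk contains a path with the same
ends. For a digraph $G$, a set $F\subseteq E(G)$ and a vertex $y$, the
\emph{excess} $\ex_F(y)$ is the number of edges of $F$ leaving $y$ minus the
number entering $y$. The digraph is \emph{Eulerian} if $\ex_{E(G)}$ vanishes
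everywhere. We call $F$ an \emph{$r$-flow from $s$ to $t$} if its excess is $r$
at $s$, $-r$ at $t$, and zero elsewhere. The following is standard.

\begin{observation}\label{obs:flow}
The edges of $r$ edge-disjoint paths from $s$ to $t$ form an $r$-flow from $s$
to $t$. Conversely, every such flow contains $r$ edge-disjoint paths from $s$ to
$t$.
\end{observation}

\subsection{Plane Drawings}

Extending the term of \cite{CKK25} to all degrees, we call a plane digraph
\emph{Eulerian embedded} if in- and out-edges alternate around every vertex. If
$U$ is a plane graph, then drawing each edge as a thin clockwise cycle of length
two gives an Eulerian embedding of $\bi U$.

Every cycle of a plane graph is the sum of the boundaries of the faces inside
it. This gives the following.

\begin{observation}\label{obs:potential}
Let $Q$ be a simple $2$-connected plane graph. Let
$\delta(y,y')=-\delta(y',y)\in\Z^3$ be given for all edges $yy'$, and suppose
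that $\delta$ sums to zero around every bounded face. Then there is
$f\colon V(Q)\to\Z^3$ with $\delta(y,y')=f(y')-f(y)$, and the value of $f$ at
one vertex may be prescribed.
\end{observation}

We write $e_1,e_2,e_3$ for the unit vectors of $\R^3$. Indices of coordinates,
commodities and terminals are read modulo $3$.

\subsection{One-in-Three Satisfiability}

\begin{theorem}[{\cite{Sch78}, see \cite[LO4]{GJ79}}]\label{thm:schaefer}
Given a family of three-element subsets of $\{1,\dots,n\}$, it is NP-complete to
decide whether some subset of $\{1,\dots,n\}$ contains exactly one element of
each of them.
\end{theorem}

\section{The general framework}

\subsection{Frames and Placements}\label{sec:frames}

\begin{definition}[Frame and placement]
A \emph{frame of size $r$} consists of a simple $2$-connected plane graph $Q$,
positive integer \emph{lengths} $\ell$ on its edges, and three \emph{corners}
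$z_1,z_2,z_3$ in clockwise order on its outer cycle. The clockwise path $S_i$ of
the outer cycle from $z_{i-1}$ to $z_i$ is called a \emph{side}, and each side
must have total length $r$.

A \emph{placement} is a map $f=(f_1,f_2,f_3)\colon V(Q)\to\R^3$ such that
\begin{itemize}
\item[(P1)] $f(z_i)=re_i$ for $i=1,2,3$,
\item[(P2)] $f_1(y)+f_2(y)+f_3(y)=r$ for every vertex $y$, and
\item[(P3)] $\|f(y)-f(y')\|_\infty\leq\ell(yy')$ for every edge $yy'$.
\end{itemize}
\end{definition}

\begin{definition}[The instance of a frame]
Divide the outer face of $Q$ into three regions by disjoint curves from the
corners to infinity, and let $a_i$ be the region bordering $S_i$. The vertices
of $U$ are $a_1,a_2,a_3$ and the bounded faces of $Q$. For every edge $e$ of
$Q$, join the two vertices of $U$ on either side of $e$ by $\ell(e)$ parallel
edges drawn across $e$.

Then $U$ is a plane graph, and each $a_i$ has degree $r$ and lies on the outer
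face. The resulting triangle instance is the \emph{instance of the frame}.
\end{definition}

The next lemma is where we use the Euler condition.

\begin{lemma}\label{lem:duality}
Let $q\geq1$. The instance of a frame has a $1/q$-integral solution if and only
if the frame has a placement with coordinates in $\Zq$.
\end{lemma}

\begin{proof}
Let $(G,H)$ be the instance. Multiplying $\ell$ and $r$ by $q$ turns it into
$(qG,qH)$ and multiplies all placements by $q$. So we may assume that $q=1$.

For $F\subseteq E(G)$ and an edge of $Q$ traversed from $y$ to $y'$, let
$\delta_F(y,y')$ be the number of edges of $F$ crossing it from left to right,
minus the number crossing it from right to left. The sum of $\delta_F$
anticlockwise around a bounded face of $Q$ is the excess of $F$ at the
corresponding vertex of $G$. The sum along $S_j$ from $z_{j-1}$ to $z_j$ is
$\ex_F(a_j)$.

Hence, for $F_1,F_2,F_3\subseteq E(G)$ and
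$\delta=(\delta_{F_1},\delta_{F_2},\delta_{F_3})$, the following are equivalent.
\begin{itemize}
\item[(a)] Each $F_i$ is an $r$-flow from $a_i$ to $a_{i+1}$.
\item[(b)] The sum of $\delta$ is zero around every bounded face, and it is
$r(e_j-e_{j-1})$ along every side $S_j$.
\end{itemize}

Suppose that $(G,H)$ has a solution. Let $F_1$ and $F_2$ be the edge sets used
by the first two commodities, and let $F_3=E(G)\setminus(F_1\cup F_2)$. As $G$
is Eulerian, $\ex_{F_3}=-\ex_{F_1}-\ex_{F_2}$. Thus $F_3$ is an $r$-flow from
$a_3$ to $a_1$, and (a) holds. By (b) and Observation~\ref{obs:potential} there
is $f\colon V(Q)\to\Z^3$ with $\delta(y,y')=f(y')-f(y)$ and $f(z_1)=re_1$. The
sums along the sides give (P1).

Every edge $yy'$ of $Q$ is crossed by exactly $\ell(yy')$ edges of $G$ in each
direction. This gives (P3). Since $F_1,F_2,F_3$ partition $E(G)$, it also shows
that the coordinates of $\delta(y,y')$ sum to zero. As $Q$ is connected, (P2)
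follows.

Conversely, let $f$ be an integral placement and let $yy'\in E(Q)$. The three
coordinates of $g=f(y')-f(y)$ sum to zero, so at most one of them is positive or
at most one is negative. Therefore
\[
  \sum_i\max(g_i,0)=\sum_i\max(-g_i,0)=\|g\|_\infty\leq\ell(yy').
\]
So we can choose pairwise disjoint sets $F_1,F_2,F_3$ such that, for every
$yy'$, the set $F_i$ contains $\max(g_i,0)$ of the edges crossing $yy'$ from
left to right and $\max(-g_i,0)$ of those crossing from right to left. Then
$\delta(y,y')=f(y')-f(y)$, and (b) holds by (P1). By (a) and
Observation~\ref{obs:flow}, the sets $F_i$ contain a solution.
\end{proof}

\subsection{Webs and Displacements}\label{sec:webs}

Let $T_r\subseteq\R^3$ be the triangle with corners $z_i=re_i$, viewed from the
side on which $z_1,z_2,z_3$ appear clockwise. Put
\[
  d_1=(-2,1,1),\qquad d_2=(1,-2,1),\qquad d_3=(1,1,-2),
\]
and note that $d_1+d_2+d_3=0$. A \emph{string of colour $i$} is a line segment
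in $T_r$ parallel to $d_i$, oriented in the direction of $d_i$. It is a
\emph{chord} if both its ends lie on the boundary of $T_r$.

\begin{definition}[Web]\label{def:web}
Take finitely many strings such that those of the same colour are pairwise
disjoint. Let $Q$ be the plane graph formed by the strings and the boundary of
$T_r$. Its vertices are the corners, the ends of strings, the points where
strings meet, and possibly finitely many further points of strings. Give each
edge $e$ on a string a \emph{slack} $\sigma(e)\in\{-1,0,1\}$. We call
$(Q,\sigma)$ a \emph{web} if $Q$ is $2$-connected and $V(Q)\subseteq(5\Z)^3$.

We regard a web as a frame of size $r$ with
$\ell(yy')=\|y-y'\|_\infty+\sigma(yy')$, where $\sigma=0$ on the boundary.
\end{definition}

\begin{definition}[Displacement]
A \emph{displacement} of a web is a map $p\colon V(Q)\to\R^3$ such that
\begin{itemize}
\item[(D1)] $p(y)=0$ for every vertex $y$ on the boundary of $T_r$,
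\item[(D2)] $p_1(y)+p_2(y)+p_3(y)=0$ for every vertex $y$, and
\item[(D3)] $p_i(y)\leq p_i(y')+\sigma(yy')$ whenever $y'$ is the successor of
$y$ on a string of colour $i$.
\end{itemize}
\end{definition}

The point of the next lemma is that (D3) involves one coordinate only, whereas
(P3) involves all three.

\begin{lemma}\label{lem:displacement}
Let $(Q,\sigma)$ be a web, and let $f,p\colon V(Q)\to\R^3$ satisfy
$f(y)=y+p(y)$ for all $y$.
\begin{enumerate}
\item If $f$ is a placement, then $p$ is a displacement.
\item If $p$ is a displacement and $\|p(y)\|_\infty\leq2$ for all $y$, then $f$
is a placement.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditions (P2) and (D2) are equivalent. Let $y'$ be the successor of $y$ on a
string of colour $i$. Then $y'=y+td_i$ with $t\geq5$, and
\begin{equation}\label{eq:string}
  \ell(yy')=2t+\sigma(yy'),\qquad f_i(y)-f_i(y')=2t+p_i(y)-p_i(y').
\end{equation}

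Suppose that $f$ is a placement. Then (D3) follows from (P3) and
\eqref{eq:string}. For (D1), let $y=(r-s)e_{j-1}+se_j$ be a vertex of $S_j$.
Along $S_j$ it has distance $s$ from $z_{j-1}$ and distance $r-s$ from $z_j$.
By (P1) and (P3),
\[
  r-(r-s)\leq f_j(y)\leq 0+s ,
\]
so $f_j(y)=s$. In the same way $f_{j-1}(y)=r-s$, and (P2) gives $f(y)=y$.

Now suppose that $p$ is as in the second statement. By (D1), condition (P1)
holds, and (P3) holds on the boundary. Let $yy'$ be an edge of a string as
above. By \eqref{eq:string} and (D3),
\[
  0\leq 2t-4\leq f_i(y)-f_i(y')\leq\ell(yy').
\]
For $j\neq i$ we have $|f_j(y)-f_j(y')|\leq t+4\leq2t-1\leq\ell(yy')$. This
proves (P3).
\end{proof}

\section{Encoding a ternary system}\label{sec:encoding}

Throughout this section, $\SSS$ is a ternary system with $n$ variables and $m$
equations.

\subsection{The Construction}

Let $r=1500nm$ and $o=(r/3,r/3,r/3)$. In the plane of $T_r$ we use the
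coordinates
\[
  [\alpha,\beta]:=o+10(\beta d_1-\alpha d_2).
\]
Each string has a \emph{level}, which is constant along it:
\begin{center}
\begin{tabular}{c|c|c}
colour & level & oriented by\\\hline
$1$ & $\alpha$ & increasing $\beta$\\
$2$ & $\beta$ & decreasing $\alpha$\\
$3$ & $\alpha+\beta$ & increasing $\alpha$
\end{tabular}
\end{center}
Let $\mu$ be the reflection $[\alpha,\beta]\mapsto[\alpha,-\alpha-\beta]$. It
maps every line of colour $1$ to itself. It exchanges the colours $2$ and $3$
and negates their levels. It reverses the orientation of every string.

\begin{definition}[The web of $\SSS$]\label{def:construction}
We take the following strings. Some of the chords are declared \emph{taut}, and
all slacks that are not mentioned are zero.
\begin{enumerate}
\item For $1\leq i\leq n$, the \emph{variable chord} $X_i$ of colour $1$ and
level $4i$. We make $o_i=[4i,0]$ a vertex, and give the last edge of $X_i$ slack
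$1$.
\item For $1\leq i\leq n$, a taut chord of colour $1$ and level $4i-1$.
\item For the $j$-th equation $x_u+x_v+x_w=c_j$, put $h=16nj$ and
\begin{gather*}
  b_1=[4u,\,h+1],\qquad b_2=[4v-1,\,h+1],\qquad b_3=[4v,\,h],\\
  b_4=[4v+3,\,h],\qquad b_5=[4w,\,h+4v+3-4w].
\end{gather*}
The \emph{gadget at height $h$} consists of six strings (see
Figure~\ref{fig:gadget}):
\begin{itemize}
\item the strings of colour $2$ from $b_2$ to $b_1$ and from $b_4$ to $b_3$,
\item the strings of colour $3$ from $b_2$ to $b_3$ and from $b_4$ to $b_5$,
\item a taut chord of colour $3$ through $b_1$, and a taut chord of colour $2$
through $b_5$.
\end{itemize}
The edge of the string $b_4b_3$ incident with $b_3$ has slack $c_j$.
\item For the same equation, the \emph{gadget at height $-h$} is the mirror
image of the previous one. Put $b_k'=\mu(b_k)$. The gadget consists of
\begin{itemize}
\item the strings of colour $3$ from $b_1'$ to $b_2'$ and from $b_3'$ to $b_4'$,
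\item the strings of colour $2$ from $b_3'$ to $b_2'$ and from $b_5'$ to $b_4'$,
\item a taut chord of colour $2$ through $b_1'$, and a taut chord of colour $3$
through $b_5'$.
\end{itemize}
The edge of the string $b_3'b_4'$ incident with $b_3'$ has slack $-c_j$.
\end{enumerate}
We call the points $b_k$ and $b_k'$ \emph{joints}.
\end{definition}

The joints $b_1,b_3,b_5$ lie on $X_u,X_v,X_w$, respectively, and $b_2,b_4$ lie
on taut chords of colour $1$. The same holds for their mirror images. All $b_k$
have $\beta>0$ and all $b_k'$ have $\beta<0$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(0.45cm,-0.26cm)},y={(0cm,-0.52cm)},>=stealth]
  \draw[->] (4,-3.5) node[above]{$X_u$} -- (4,5);
  \draw[->] (8,-5.5) node[above]{$X_v$} -- (8,3);
  \draw[->] (12,-7.5) -- (12,1);
  \draw[->] (16,-9.5) node[above]{$X_w$} -- (16,-1);
  \draw[dashed,gray] (3,-3) -- (3,5.5);
  \draw[dashed,gray] (7,-5) -- (7,3.5);
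  \draw[dashed,gray] (11,-7) -- (11,1.5);
  \draw[dashed,gray] (15,-9) -- (15,-0.5);
  \draw[dashed,gray] (1,4) -- (13,-8);
  \draw[dashed,gray] (7,-5) -- (19,-5);
  \draw[very thick,->,shorten >=2pt] (7,1) -- (4,1);
  \draw[very thick,->,shorten >=2pt] (7,1) -- (8,0);
  \draw[very thick,->,shorten >=2pt] (11,0) -- (8,0);
  \draw[very thick,->,shorten >=2pt] (11,0) -- (16,-5);
  \fill (4,1) circle (2pt) node[above right,yshift=5pt]{$b_1$};
  \fill (7,1) circle (2pt) node[below left]{$b_2$};
  \fill (8,0) circle (2pt) node[above right]{$b_3$};
  \fill (11,0) circle (2pt) node[below left]{$b_4$};
  \fill (16,-5) circle (2pt) node[above right]{$b_5$};
\end{tikzpicture}
\caption{The gadget enforcing $x_u+x_v+x_w\leq c_j$. Taut chords are dashed.
Three strings meet only at the five joints.}
\label{fig:gadget}
\end{figure}

\begin{lemma}\label{lem:geometry}
Definition~\ref{def:construction} yields a web with $O((n+m)^2)$ vertices. Every
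point that lies on three strings is a joint.
\end{lemma}

\begin{proof}
The joints and the points $o_i$ satisfy $|\alpha|\leq4n$ and $|\beta|\leq20nm$.
So they differ from $o$ by at most $480nm<r/3$ in each coordinate, and lie in
the interior of $T_r$.

The following table lists the levels of the six strings of the gadget at height
$h>0$. Rows have colour $2$ and columns have colour $3$. Each entry is the
column level minus the row level, which is the value of $\alpha$ at which the
two supporting lines meet.
\[
\begin{array}{l|ccc}
 & b_2b_3 & b_4b_5 & \text{chord through } b_1\\
 & h+4v & h+4v+3 & h+4u+1\\\hline
b_2b_1:\ h+1 & 4v-1\ \ (b_2) & 4v+2 & 4u\ \ (b_1)\\
b_4b_3:\ h & 4v\ \ (b_3) & 4v+3\ \ (b_4) & 4u+1\\
\text{chord through } b_5:\ h+4v+3-4w & 4w-3 & 4w\ \ (b_5) & 4(u-v+w)-2
\end{array}
\]
The three row levels are distinct, and so are the three column levels. All six
differ from $h$ by at most $4n$. For the gadget at height $-h$, the levels are
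negated and the values of $\alpha$ are the same. The heights of different
gadgets differ by at least $16n$. Hence strings of the same colour have distinct
levels, and are disjoint.

A point on three strings lies on one string of each colour. The string of colour
$1$ shows that $3\leq\alpha\leq4n$ and $\alpha\equiv0$ or $3\pmod 4$. If the
other two strings came from different gadgets, we would have $|\alpha|\geq8n$.
So they come from the same gadget. The four entries of the table that are not
joints are congruent to $1$ or $2$ modulo $4$, so the point is a joint.

All levels are integers. Therefore the joints, the points $o_i$, and all points
where strings meet have integral $\alpha$ and $\beta$, and lie in $(10\Z)^3$.
Every chord contains a point $y\in(10\Z)^3$. If it has colour $i$, then its ends
have the form $y+td_i$ with $t=y_i/2$, or with $t=-y_j$ for some $j\neq i$. So
they lie in $(5\Z)^3$.

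Finally, build $Q$ from the boundary of $T_r$ by adding first the chords, and
then the polygonal lines $b_1b_2b_3$ and $b_3b_4b_5$ and their mirror images.
Each step adds a simple curve whose two distinct ends lie on the part already
drawn. This amounts to adding ears, so $Q$ is $2$-connected. There are $2n+12m$
strings and any two meet at most once, which bounds the number of vertices.
\end{proof}

\subsection{Displacements and Solutions}

\begin{lemma}\label{lem:sound}
Let $p$ be a displacement of the web of $\SSS$. Then $\xi_i=p_1(o_i)$ defines a
solution of $\SSS$.
\end{lemma}

\begin{proof}
Along a taut chord of colour $i$, the coordinate $p_i$ is non-decreasing by (D3)
and zero at both ends by (D1). So it is zero throughout. Along $X_i$, the
coordinate $p_1$ starts at zero and is non-decreasing, except possibly on the
last edge. In particular $\xi_i\geq0$.

Consider the $j$-th equation. The joints $b_1,b_3,b_5$ are interior vertices of
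their variable chords and come after $o_u,o_v,o_w$, respectively. In the
following chains the inequalities come from (D3). The equalities come from (D2),
as one coordinate vanishes on the taut chord through the joint.
\begin{align*}
  \xi_u&\leq p_1(b_1)=-p_2(b_1)\leq-p_2(b_2)=p_3(b_2)\leq p_3(b_3),\\
  \xi_v&\leq p_1(b_3),\\
  \xi_w&\leq p_1(b_5)=-p_3(b_5)\leq-p_3(b_4)=p_2(b_4)\leq p_2(b_3)+c_j.
\end{align*}
Adding them and using (D2) at $b_3$ gives $\xi_u+\xi_v+\xi_w\leq c_j$.

The joints $b_1',b_3',b_5'$ come before $o_u,o_v,o_w$, and in the same way
\begin{align*}
  \xi_u&\geq p_1(b_1')=-p_3(b_1')\geq-p_3(b_2')=p_2(b_2')\geq p_2(b_3'),\\
  \xi_v&\geq p_1(b_3'),\\
  \xi_w&\geq p_1(b_5')=-p_2(b_5')\geq-p_2(b_4')=p_3(b_4')\geq p_3(b_3')+c_j.
\end{align*}
Hence $\xi_u+\xi_v+\xi_w\geq c_j$, and the equation holds.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $\xi$ be a solution of $\SSS$ with values in $\Zq$. Then the web of $\SSS$
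has a displacement with coordinates in $\Zq\cap[-2,2]$.
\end{lemma}

\begin{proof}
We give every string a value. The chord $X_i$ gets $\xi_i$, and taut chords get
$0$. For the $j$-th equation, the strings $b_2b_1$, $b_2b_3$, $b_4b_3$, $b_4b_5$
get $-\xi_u$, $\xi_u$, $\xi_w$, $-\xi_w$, respectively, and so do their mirror
images.

Put $p=0$ on the boundary of $T_r$. If an interior vertex $y$ lies on a string
of colour $i$, let $p_i(y)$ be the value of that string, with two exceptions for
each equation:
\[
  p_2(b_3)=p_3(b_3')=\xi_w-c_j .
\]
All coordinates prescribed so far lie in $\Zq\cap[-1,1]$.

Condition (D3) involves only prescribed coordinates. On the first and the last
edge of $X_i$ it reads $0\leq\xi_i$ and $\xi_i\leq1$. On the exceptional edges
at $b_3$ and $b_3'$ it reads $\xi_w\leq(\xi_w-c_j)+c_j$ and
$\xi_w-c_j\leq\xi_w-c_j$. On every other edge the slack is zero and the two
values agree. So (D3) holds.

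At the joints $b_1,\dots,b_5$ the vector $p$ equals
\[
  (\xi_u,-\xi_u,0),\quad(0,-\xi_u,\xi_u),\quad(\xi_v,\xi_w-c_j,\xi_u),\quad
  (0,\xi_w,-\xi_w),\quad(\xi_w,0,-\xi_w),
\]
respectively. At their mirror images the last two coordinates are exchanged. All
these vectors have sum zero, the third one because $\xi$ is a solution. At every
other interior vertex, at most two coordinates have been prescribed, by
Lemma~\ref{lem:geometry}. We can therefore choose the remaining ones in
$\Zq\cap[-2,2]$ so that (D2) holds.
\end{proof}

\section{Plane Routers}\label{sec:router}

It remains to reduce the degrees. A router in the sense of \cite{CKK24,CKK25} is
a family of edge-disjoint directed cycles that meet pairwise. We need a plane
version whose underlying graph has maximum degree three.

\begin{definition}[Plane router]
Let $d\geq2$, and let $g_1,\dots,g_d$ be points in this order on the boundary of
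a disc. Draw simple curves $L_1,\dots,L_d$ in the disc such that $L_i$ starts at
$g_i$, any two cross exactly once and are otherwise disjoint, and no three have
a common point. A wiring diagram that reverses the order of $d$ wires will do.
Make the ends of the curves vertices, and replace every crossing by a small
cycle of length four with one vertex on each of the four branches. We denote the
resulting plane graph by $R_d$.
\end{definition}

The graph $R_d$ has $O(d^2)$ vertices and maximum degree three, and each $g_i$
has degree one.

\begin{lemma}\label{lem:router}
Let $J\subseteq\{1,\dots,d\}$ and let $\pi\colon J\to\{1,\dots,d\}$ be
injective. Then $\bi{R_d}$ contains pairwise edge-disjoint paths from $g_i$ to
$g_{\pi(i)}$, for $i\in J$.
\end{lemma}

\begin{proof}
We define a path $O_i$ that follows $L_i$ away from $g_i$, and a path $I_i$ that
follows $L_i$ back to $g_i$. Only their routes through the $4$-cycles need to be
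specified. Let $y_iy_jy_i'y_j'$ be the cycle at the crossing of $L_i$ and $L_j$,
where $y_i,y_i'$ lie on $L_i$ with $y_i$ nearer to $g_i$, and likewise for $j$.
We use the routes
\[
  O_i\colon\ y_i\,y_j\,y_i',\qquad I_i\colon\ y_i'\,y_j'\,y_i,\qquad
  O_j\colon\ y_j\,y_i\,y_j',\qquad I_j\colon\ y_j'\,y_i'\,y_j .
\]
They use each of the eight directed edges of the cycle once. So the $2d$ paths
$O_i,I_i$ are pairwise edge-disjoint. Moreover, $O_i$ meets $I_j$ for all $i$
and $j$: in $y_j$ if $i\neq j$, and in $g_i$ if $i=j$. For $i\in J$, follow
$O_i$ until it first meets $I_{\pi(i)}$, and then follow $I_{\pi(i)}$. As $\pi$
is injective, the resulting paths are edge-disjoint.
\end{proof}

\begin{lemma}\label{lem:subcubic}
Given a triangle instance, one can construct in polynomial time a subcubic
triangle instance such that, for every $q\geq 1$, either both or neither have a
$1/q$-integral solution.
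\end{lemma}

\begin{proof}
Replace every non-terminal vertex $y$ of $U$ of degree $d\geq4$ by a copy of
$R_d$, attaching its edges to $g_1,\dots,g_d$ in their cyclic order. This gives
a subcubic triangle instance. Contracting the copies of $R_d$ turns a
$1/q$-integral solution of the new instance into edge-disjoint walks, and hence
into a $1/q$-integral solution of the old one.

Conversely, take a $1/q$-integral solution of the old instance and a replaced
vertex $y$. Form a bipartite multigraph on two copies of $\{1,\dots,d\}$. It has
an edge $ij$ for each path that enters $y$ along its $i$-th edge in $U$ and
leaves along its $j$-th edge. This multigraph has maximum degree at most $q$, so
by K\H{o}nig's edge-colouring theorem its edges can be partitioned into $q$
matchings. By Lemma~\ref{lem:router}, each matching can be routed in its own
copy of the edge set of $\bi{R_d}$. Doing so at every replaced vertex gives the
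required solution.
\end{proof}

\begin{remark}
The digraph of a subcubic triangle instance is Eulerian embedded, and its
non-terminals have degree at most six. Six cannot be replaced by four, which is
the degree bound in \cite{CKK25}. Suppose that $G$ is Eulerian embedded, that
$a_1,a_2,a_3$ lie on the outer face and have in- and out-degree $r\geq2$, and
that all other vertices have degree at most four. In a solution for the demands
of Definition~\ref{def:triangle}, no path passes through a terminal, and no two
paths cross elsewhere. Two paths from $a_1$ to $a_2$ then separate an in-edge of
$a_1$ from $a_3$, although this edge must end a path from $a_3$. So there is no
solution at all.
\end{remark}

\section{Proof of the Main Theorems}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $(Q,\sigma)$ be the web of $\SSS$. By Lemma~\ref{lem:geometry} it has
$O((n+m)^2)$ vertices and edges, and all its lengths are at most $r+1=O(nm)$.
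The instance of this frame can therefore be constructed in polynomial time. Let
$(G,H)$ be the subcubic triangle instance obtained from it by
Lemma~\ref{lem:subcubic}.

Fix $q\geq1$. By Lemmas~\ref{lem:duality} and~\ref{lem:subcubic}, $(G,H)$ has a
$1/q$-integral solution if and only if the web has a placement with coordinates
in $\Zq$. The vertices of $Q$ are integral points, so by
Lemma~\ref{lem:displacement} such a placement yields a displacement with
coordinates in $\Zq$. Lemma~\ref{lem:sound} then gives a solution of $\SSS$ in
$\Zq$. Conversely, a solution of $\SSS$ in $\Zq$ yields such a placement by
Lemma~\ref{lem:complete} and the second part of Lemma~\ref{lem:displacement}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The problem is in NP, since the paths are a certificate. Take a non-empty family
of triples as in Theorem~\ref{thm:schaefer}, and discard the elements that occur
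in no triple. Let $\SSS$ have the equation $x_u+x_v+x_w=1$ for each triple
$\{u,v,w\}$. Its integral solutions are exactly the characteristic vectors of
the sets that contain one element of each triple. Theorem~\ref{thm:main2} with
$q=1$ completes the reduction.
\end{proof}

\end{document}
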